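\documentclass{article}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb{Z}}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Alt}{Alt}

\def\proof{\smallskip\noindent {\it Proof --- \ }}
\def\proofof#1{\smallskip\noindent {\it Proof of #1 --- \ }}
\def\endproof{\hfill$\square$\medskip}

\title{Littlewood-Richardson Coefficients\\ via the Reflection Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gleizer and Postnikov that their
scattering product is associative and computes tensor products of
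representations of~$GL(N)$.  The amounts of energy transferred in the collisions
form a matrix.  If this matrix is read by antidiagonals, the two families of
inequalities in the definition of the product say that a single walk stays in a
chamber.  The walks that leave the chamber cancel in one application of the
reflection principle.  The argument needs no Yang-Baxter equation, no Pieri
formula, no tableaux, and no Bender-Knuth or crystal operators.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper is about multiplication in the Grothendieck ring~$K_N$ of polynomial
representations of~$GL(N)$.  In the basis of irreducible
representations~$V_\lambda$, it is described by the Littlewood-Richardson
coefficients:
$$
V_\lambda\otimes V_\mu=\sum_\nu c_{\lambda\mu}^\nu V_\nu .
$$
Gleizer and Postnikov~\cite{GP} used a scattering matrix to define a
product~``$*$'' on a tensor algebra~$T(E)$.  Their main theorem states that this
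product is associative and that a natural projection $T(E)\to K_N$ is a ring
homomorphism.  It is a form of the Littlewood-Richardson rule.

\medskip

The short proofs of this rule that we know are of two kinds.
\begin{itemize}
\item
Proofs of the first kind check Pieri's formula and then establish associativity
by a bijection.  In~\cite{GP} the bijection comes from a Yang-Baxter relation and
a description of string cones.  Knutson, Tao, and Woodward~\cite{KTW} use the
octahedron recurrence (see also Danilov and Koshevoy~\cite{DK}), and Buch,
Kresch, and Tamvakis~\cite{BKT} use jeu de taquin.
\item
Proofs of the second kind cancel terms in an alternating sum over tableaux or
Gelfand-Tsetlin patterns.  They were given by Berenstein and
Zelevinsky~\cite{BZ}, Gasharov~\cite{Ga}, Remmel and Shimozono~\cite{RS}, and
Stembridge~\cite{St}, whose proof is the shortest known to us.  The cancellation
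has to take tableaux to tableaux, and for this it relies on Bender-Knuth
involutions or crystal operators.
\end{itemize}
The work closest to ours is that of van Leeuwen~\cite{vL1,vL2}.  He writes the
coefficients as doubly alternating sums over arbitrary nonnegative integer
matrices and cancels in two phases, one for the tableau condition and one for
the lattice word condition.  The second phase must respect the condition imposed
by the first.

\medskip

We start from the same sum and impose both conditions at once.  To do so, we
build each matrix antidiagonal by antidiagonal, raising all unfinished entries of
an antidiagonal simultaneously.  This turns the matrix into a walk.  When the
walk first hits a wall, the entries that are still free occupy the same positions
in the two rows, or the two columns, that belong to this wall.  Their generating
function is a product of geometric series, and it is visibly symmetric under the
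reflection.  Since the free entries obey no inequalities, there is no operation
on tableaux to construct and no condition whose preservation has to be checked.

The new ingredient is this order of reading a matrix.  The reflection principle
itself is classical, see Gessel and Viennot~\cite{GV} and Gessel and
Zeilberger~\cite{GZ}.  The matrices that survive are, up to indexing conventions,
the encodings of Zelevinsky's pictures~\cite{Ze} studied in~\cite{vL1,vL2}.  In
the last step we identify an unknown factor by taking the other factor to be
trivial, a device that also appears in~\cite{St}.

\medskip

Section~\ref{sec:prelim} lists the textbook facts on Schur functions that we use.
In Section~\ref{sec:scattering} we state the results of Gleizer and Postnikov and
rewrite the $*$-product by a linear change of variables.
Section~\ref{sec:reflection} contains the cancellation.  In
Section~\ref{sec:assoc} we deduce the main theorem together with associativity.

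\section{Preliminaries}
\label{sec:prelim}

\subsection{Schur functions}

Call an integer sequence $x=(x_1,\dots,x_m)$ {\it sorted\/} if
$0\le x_1\le\dots\le x_m$.  Let $\Lambda$ be the ring of symmetric functions.
For sorted~$x$, let $s_x\in\Lambda$ be the Schur function of the partition formed
by the nonzero entries of~$x$.

For variables $t=(t_1,\dots,t_m)$, put
$\Alt_t f=\sum_{\tau\in S_m}\mathrm{sgn}(\tau)f(t_{\tau(1)},\dots,t_{\tau(m)})$.
Let $\delta=(0,1,2,\dots)$, with length determined by the context.  For
sorted~$x$ of length~$m$, the Schur polynomial is defined by
\begin{equation}
s_x(t)=\Alt_t(t^{x+\delta})\,/\,\Alt_t(t^{\delta}).
\label{eq:schur}
\end{equation}
These polynomials form a basis of the symmetric polynomials in~$t$.  Conjugation
of the partitions that index Schur functions is a ring automorphism
of~$\Lambda$.  For these facts see~\cite[I.3]{Mac}; the last one is formula~(3.8)
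there.

\subsection{Representations of general linear groups}

By Weyl's formula, the character of~$V_\lambda$ is the Schur polynomial
of~$\lambda$ in $N$ variables.  Schur functions of partitions with more than $N$
parts vanish in $N$ variables.  Let $\omega_k$ be the partition with $k$ parts
equal to~$1$, so that $\omega_0=0$.  The partition
$\omega_{x_1}+\dots+\omega_{x_m}$ is conjugate to the one formed by~$x$.
Therefore conjugation followed by specialization to $N$ variables is a ring
homomorphism
\begin{equation}
\pi_N:\Lambda\to K_N,\qquad
s_x\longmapsto
\begin{cases}
V_{\omega_{x_1}+\dots+\omega_{x_m}} & \text{if all } x_i\le N,\\
0&\text{otherwise.}
\end{cases}
\label{eq:pi}
\end{equation}

\section{Scattering Matrix}
\label{sec:scattering}

We first recall the construction of~\cite[Section~3]{GP}.  Let $E$ have the basis
$e_0,e_1,e_2,\dots$, and put $e_a=0$ for $a<0$.  We work over~$\Z$; the results
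extend to any other scalars by linearity.  For a sequence~$x$, write
$e_x=e_{x_1}\otimes\dots\otimes e_{x_m}\in T(E)$.  The {\it scattering matrix\/}
with parameter $c\in\Z$ is
$$
R(c):\ e_a\otimes e_b\longmapsto
\begin{cases}
e_{b+c}\otimes e_{a-c}&\text{if } c\ge a-b,\\
0&\text{otherwise.}
\end{cases}
$$

View $e_x\otimes e_y$ as $m$ {\it left particles\/} with energies
$x_1,\dots,x_m$ and $n$ {\it right particles\/} with energies $y_1,\dots,y_n$.
Let $C=(c_{ij})$ be an $m\times n$ integer matrix.  The {\it collision\/} $(i,j)$
applies $R(c_{ij})$ to the tensor factors $i$ and $m+j$.  The operator
$R_{(m,n)}(C)$ performs all $mn$ collisions, in such a way that each left
particle meets the right ones in the order $j=1,\dots,n$ and each right particle
meets the left ones in the order $i=m,\dots,1$.  The result is read along the
bottom of the wiring diagram, as in~\cite{GP}: first the $n$ right particles,
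then the $m$ left ones.  (Our $c_{ij}$ is called $c_{i,m+j}$ there.)

\begin{definition}{\rm
The {\it $*$-product\/} is the bilinear operation on $T(E)$ given by
$e_x*e_y=\sum_C R_{(m,n)}(C)(e_x\otimes e_y)$, where $C$ runs over the integer
matrices with
\begin{equation}
c_{i+1,j}\ge c_{ij},\qquad c_{ij}\ge c_{i,j+1},\qquad c_{1n}\ge 0.
\label{eq:cone}
\end{equation}
All entries of such a matrix are nonnegative.  If $m=0$ or $n=0$, there are no
collisions, so the empty tensor is a unit.}
\end{definition}

The next three statements are Theorems~3.2 and~3.3 and Corollary~3.4
of~\cite{GP}.  We prove them in Section~\ref{sec:assoc}.

\begin{theorem}
\label{th:assoc}
The $*$-product is associative.
\end{theorem}

\begin{theorem}
\label{th:main}
Let $p_N:T(E)\to K_N$ be the linear map that sends $e_x$ to
$V_{\omega_{x_1}+\dots+\omega_{x_m}}$ if $x_1\le\dots\le x_m\le N$, and to zero
otherwise.  Then $p_N(A*B)=p_N(A)\otimes p_N(B)$ for all $A,B\in T(E)$.
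\end{theorem}

\begin{corollary}
\label{cor:rule}
Let $x,y,z$ have lengths $m,n,m+n$, and suppose that $p_N$ sends $e_x,e_y,e_z$ to
$V_\lambda,V_\mu,V_\nu$.  Then $c_{\lambda\mu}^\nu$ is the number of integer
matrices~$C$ that satisfy~{\rm(\ref{eq:cone})} and
$R_{(m,n)}(C)(e_x\otimes e_y)=e_z$.
\end{corollary}

We will describe a collision by the amount of energy it transfers.  For an
$m\times n$ matrix $D=(d_{ij})$ of nonnegative integers, let $\row D$ and
$\col D$ be its vectors of row sums and column sums.  The {\it $k$-th
antidiagonal\/} consists of the cells $(i,j)$ with $i+j=k$.  Let $D_{\le k}$ be
obtained from~$D$ by replacing the entries with $i+j>k$ by zeros.

\begin{definition}{\rm
Let $x\in\Z^m$ and $w\in\Z^n$.  The matrix $D$ is {\it $(x,w)$-ballot\/} if, for
every $k\ge1$, both of the following sequences are sorted:
$$
X^k=x+\row D_{\le k},\qquad Y^k=w+\col D_{\le k}.
$$}
\end{definition}

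\begin{proposition}
\label{pr:ballot}
For $m,n\ge1$, we have
\begin{equation}
e_x*e_y=\sum e_w\otimes e_{x+\row D},
\label{eq:ballot}
\end{equation}
summed over the pairs $(w,D)$ such that $D$ is $(x,w)$-ballot, $w+\col D=y$, and
$w_n\le X_1^n$.
\end{proposition}

\proof
With $d=c-a+b$, the operator $R(c)$ sends $e_a\otimes e_b$ to
$e_{a+d}\otimes e_{b-d}$ if $d\ge0$, and to zero otherwise.  Making this
substitution at each collision in turn gives a bijection $C\mapsto D$ of integer
matrices.  The right particles end with the energies $w=y-\col D$.  The term
of~$C$ is nonzero exactly when $D$ and $w$ are nonnegative, and then it equals
$e_w\otimes e_{x+\row D}$.

Let $k=i+j$.  In the collision $(i,j)$ the left particle goes from $X_i^{k-1}$
to~$X_i^k$, and the right one goes from $Y_j^k$ to~$Y_j^{k-1}$.  So
$c_{ij}=X_i^k-Y_j^k=X_i^{k-1}-Y_j^{k-1}$, and hence
$$
c_{i+1,j}-c_{ij}=X_{i+1}^k-X_i^k,\qquad
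c_{ij}-c_{i,j+1}=Y_{j+1}^k-Y_j^k,\qquad
c_{1n}=X_1^n-w_n .
$$
Thus the first family of inequalities in~(\ref{eq:cone}) says that
$X_i^k\le X_{i+1}^k$ for $i+1\le k\le i+n$.  This implies the same inequality for
all~$k$, because both sides weakly increase with~$k$, the right side is constant
for $k\le i+1$, and the left side is constant for $k\ge i+n$.  In the same way,
the second family says that $Y_j^k\le Y_{j+1}^k$ for all~$k$.
\endproof

Part~1 of the following statement is~\cite[Proposition~3.5]{GP}.

\begin{proposition}
\label{pr:sorted}
\begin{enumerate}
\item
Let $x$ and $y$ be nonempty.  Then $e_x*e_y=0$ unless both are sorted, and $z$ is
sorted for every term $e_z$ of $e_x*e_y$.
\item
For sorted $x$ and $y$, possibly empty, we have
$(e_0\otimes e_x)*e_y=e_0\otimes(e_x*e_y)$.
\end{enumerate}
\end{proposition}

\proof
1. \ For each term of~(\ref{eq:ballot}), the sequences $x=X^1$, $y=Y^{m+n}$,
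$w=Y^1$, and $x+\row D=X^{m+n}$ are sorted, and $w_n\le X_1^n\le X_1^{m+n}$.

\smallskip\noindent
2. \ We may assume that $n\ge1$.  Let the new particle collide last.  By part~1
(or because $y$ is sorted, if $x$ is empty), it meets right particles with
energies $w_1\le\dots\le w_n$.  Its first collision produces the energy $0-c$, so
$c=0$ in a nonzero term.  By~(\ref{eq:cone}), the whole new row of~$C$ is then
zero, and the other rows obey the same conditions as before.  Since $R(0)$
exchanges energies $a\le b$, the right particles leave with the energies
$0,w_1,\dots,w_{n-1}$, and the new particle leaves with~$w_n$.
\endproof

\section{Reflection Principle}
\label{sec:reflection}

Let $t=(t_1,\dots,t_m)$ and $u=(u_1,\dots,u_n)$.  All sums in this section are
formal power series with finitely many terms of each degree.

\begin{theorem}
\label{th:reflection}
For sorted $x$ and $w$ of lengths $m$ and $n$, we have
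\begin{equation}
s_x(t)\,s_w(u)\prod_{i,j}\frac1{1-t_iu_j}
=\sum_{D} s_{x+\row D}(t)\,s_{w+\col D}(u),
\label{eq:reflection}
\end{equation}
where $D$ runs over the $(x,w)$-ballot matrices.
\end{theorem}

\proof
Give each nonnegative integer $m\times n$ matrix the weight
$$
\wt(D)=t^{\,x+\delta+\row D}\;u^{\,w+\delta+\col D}.
$$
After we clear the denominators in~(\ref{eq:schur}), both sides
of~(\ref{eq:reflection}) take the form $\Alt_t\Alt_u\sum\wt(D)$.  On the left the
sum is over all matrices, because the product is symmetric in~$t$ and in~$u$.  On
the right it is over the ballot matrices.  We must show that the others
contribute zero.

Build $D$ from the zero matrix in steps.  Each step takes the first antidiagonal
that is not yet finished and adds~$1$ to {\it all\/} of its unfinished entries.
Every $D_{\le k}$ appears along the way.  Say that there is a {\it tie\/} if
$t_i$ and $t_{i+1}$, or $u_j$ and $u_{j+1}$, have equal exponents in the weight
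of the current matrix.  Both exponent sequences are strictly increasing at the
start, and a step raises each exponent by $0$ or~$1$.  So they remain strictly
increasing until the first tie.  In particular, if no tie occurs, then $D$ is
ballot.

Suppose that a tie occurs, and let $P$ be the current matrix at the first tie.
Let $S$ be the set of cells raised in the step that produced~$P$.  It lies on one
antidiagonal, say the $k$-th.  Put
$$
U=S\cup\{(p,q)\mid p+q>k\}.
$$
The steps so far tell us precisely that $D=P$ outside~$U$ and $D\ge P$ on~$U$.
Group the matrices for which a tie occurs into classes, according to their steps
up to the first tie.  Then the class of~$D$ has total weight
\begin{equation}
\wt(P)\prod_{(p,q)\in U}\frac1{1-t_pu_q}\,.
\label{eq:class}
\end{equation}

Rows and columns play the same role, so we may assume that $t_i$ and $t_{i+1}$
are tied in~$\wt(P)$.  The last step must have raised the exponent of~$t_i$ and
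not that of~$t_{i+1}$.  Thus $S$ contains the cell $(i,j)$ with $j=k-i$, and it
contains no cell of row~$i+1$.  It follows that {\it $U$ meets rows $i$ and $i+1$
in the same columns,} namely $j,\dots,n$.  In the picture, $\bullet$ marks~$S$
and $\circ$ marks the rest of~$U$.
$$
\begin{array}{r|ccccc|}
\multicolumn{1}{c}{}& & & j & & \multicolumn{1}{c}{}\\
\cline{2-6}
    &\cdot  &\cdot&\cdot  &\cdot&\circ\\
i   &\cdot  &\cdot&\bullet&\circ&\circ\\
i+1 &\cdot  &\cdot&\circ  &\circ&\circ\\
    &\bullet&\circ&\circ  &\circ&\circ\\
\cline{2-6}
\end{array}
$$
Therefore~(\ref{eq:class}) is symmetric in $t_i$ and~$t_{i+1}$, and $\Alt_t$
annihilates it.

Finally, no ballot matrix has been discarded.  Indeed, $D_{\le k}$ equals $P$ in
row~$i+1$ and is at least $P$ in row~$i$, so the tie gives $X_i^k>X_{i+1}^k$.
\endproof

\begin{example}{\rm
Let $x=w=(0,0)$ and
$D=\left(\begin{smallmatrix}0&3\\1&4\end{smallmatrix}\right)$.  The first two
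steps give $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$P=\left(\begin{smallmatrix}0&2\\1&0\end{smallmatrix}\right)$, of weights
$t_1t_2^2u_1u_2^2$ and $t_1^2t_2^2u_1u_2^3$.  Here $U$ is the second column, and
the class of~$D$ has total weight
$$
\frac{t_1^2t_2^2\,u_1u_2^3}{(1-t_1u_2)(1-t_2u_2)}\,.
$$}
\end{example}

\section{Main Theorem and Associativity}
\label{sec:assoc}

Define a linear map $\sigma:T(E)\to\Lambda$ by $\sigma(e_x)=s_x$ if $x$ is
sorted, and $\sigma(e_x)=0$ otherwise.

\begin{proposition}
\label{pr:sigma}
We have $\sigma(e_x*e_y)=\sigma(e_x)\,\sigma(e_y)$ for all $x$ and~$y$.
\end{proposition}

\proof
This is clear if $x$ or $y$ is empty.  Otherwise, by
Proposition~\ref{pr:sorted}(1), we may assume that both are sorted.  Let $n$ be
the length of~$y$.  By Proposition~\ref{pr:sorted}(2), putting zeros in front
of~$x$ changes neither side.  So we may assume that $x$ begins with $n$ zeros and
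that its length~$m$ is as large as we like.

By the same proposition, every term of $e_x*e_y$ now begins with $n$ zeros.  Thus
only $w=0$ occurs in~(\ref{eq:ballot}), and for $w=0$ the condition
$w_n\le X_1^n$ is automatic.  Hence $\sigma(e_x*e_y)$ is the sum of
$s_{x+\row D}$ over the $(x,0)$-ballot matrices with $\col D=y$.  Taking the
coefficient of $s_y(u)$ in~(\ref{eq:reflection}) with $w=0$, we get
$$
\sigma(e_x*e_y)(t)=s_x(t)\,F(t),
$$
where $F(t)$ is the coefficient of $s_y(u)$ in $\prod(1-t_iu_j)^{-1}$.  The
polynomial~$F$ does not depend on~$x$.  For $x=(0,\dots,0)$ the left side is
$s_y(t)$, by Proposition~\ref{pr:sorted}(2), so $F(t)=s_y(t)$.  This proves the
identity in $m$ variables for all large~$m$, and therefore in~$\Lambda$.
\endproof

\proofof{Theorem~\ref{th:main} and Corollary~\ref{cor:rule}}
By~(\ref{eq:pi}), we have $p_N=\pi_N\circ\sigma$, and both of these maps are
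multiplicative.  The corollary follows by taking the coefficient of~$V_\nu$,
since $e_z$ is the only basis tensor of length $m+n$ that $p_N$ sends
to~$V_\nu$.
\endproof

\proofof{Theorem~\ref{th:assoc}}
The empty tensor is a unit, so it suffices to compare $(e_x*e_y)*e_z$ and
$e_x*(e_y*e_z)$ for nonempty $x,y,z$.  By Proposition~\ref{pr:sorted}(1), both
lie in the span of the sorted basis tensors of one fixed length.  The map
$\sigma$ is injective on this span, and by Proposition~\ref{pr:sigma} it sends
both products to $\sigma(e_x)\sigma(e_y)\sigma(e_z)$.
\endproof

\section{Remarks and Open Questions}
\label{sec:remarks}

The paper~\cite{GP} also contains a solution of the tetrahedron equation and a
description of the string cones.  These results have their own interest, and we
have neither used nor reproved them.  The arguments of~\cite{GP} and~\cite{KTW}
give a bijection between the terms of $(A*B)*C$ and those of $A*(B*C)$ for basis
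tensors $A,B,C$.  Our argument proves the equality without producing such a
bijection.

The proof of Theorem~\ref{th:reflection} uses very little about the Cauchy
product: it has one independent factor for each cell of a rectangle.  It would be
interesting to know whether a similar order of reading works for the product
$\prod(1+t_iu_j)/(1-t_iu_j)$ and gives the multiplication rule for Schur
$Q$-functions.

\end{document}
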